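\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\title{Quadratic multiparty randomized encodings: individual secrecy, cooperative jamming and the two-thirds threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study secure computation over a quadratic multiple access channel. Each of $n$ users randomizes its own input, the channel broadcasts a degree-two function of the transmitted signals, and a coalition of compromised users must learn nothing beyond its own outputs. Such a code is known as a quadratic multiparty randomized encoding (2MPRE). Applebaum, Ishai, Karni and Patra gave perfectly private 2MPREs for all functionalities against $\lfloor 2n/3\rfloor$ users, and left open whether more can be tolerated. We prove that this threshold is optimal for every $n\ge4$, so that fully private perfect 2MPREs do not exist in general. We also characterize all families of coalitions that can be tolerated. Achievability follows from a scheme, run by pairs of users, that resembles \emph{cooperative jamming}. The converse turns \emph{individual} secrecy constraints into matrix identities, and it remains quantitative when some leakage is allowed. The same threshold is shown to be optimal for non-interactive reductions to oblivious transfer and to three-user functionalities, and for two-round protocols with three servers.
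\end{abstract}

\section{Introduction}
Ben-Or, Goldwasser and Wigderson, in \cite{bgw}, showed that users connected by private links can compute any function with perfect privacy if fewer than half of them are compromised. Hirt and Maurer, in \cite{hm}, extended this to arbitrary families of coalitions. The condition there is that no two possible sets of honest users be disjoint.

To reduce interaction, Ishai and Kushilevitz represented a function by random polynomials whose values reveal the function value and nothing else \cite{ik00,ik02}. They proved that degree three always suffices. They also proved that degree two generally does not suffice for perfect privacy, when the polynomials read the inputs and uniform coins directly.

Applebaum, Brakerski and Tsabary, in \cite{abt}, got around this limit by letting each user process its input and coins locally before the polynomials are applied. They showed that the resulting \emph{quadratic multiparty randomized encodings} (2MPREs) exist for all functionalities when a majority is honest; see also \cite{gis}. Lin, Liu and Wee, in \cite{llw}, tolerated any number of compromised users, provided that the users are given correlated randomness in advance.

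Without such a setup, the best result known to us is that of Applebaum, Ishai, Karni and Patra \cite{aikp}, who tolerate $\lfloor2n/3\rfloor$ of $n$ users. They obtained the same threshold for non-interactive reductions to oblivious transfer and to three-user functionalities, and for client-server protocols with an honest majority of servers. They left open whether the threshold can be raised, and in particular whether all but one of the users may be compromised. We know of no earlier bound that excludes this.

More recently, encodings of degree one have been examined. Halevi, Ishai, Kushilevitz and Rabin, in \cite{hikr}, characterized the two-user Boolean functions that have perfectly secure additive encodings. Bitansky, Erabelli, Garg and Ishai, in \cite{begi}, gave statistically secure additive encodings of all functions against an outside observer.

In this paper, we settle the question of \cite{aikp} for perfect privacy. We treat a 2MPRE as a code for a multiple access wire-tap channel, and note analogues of two ideas that Tekin and Yener developed for the Gaussian case in \cite{ty}. The first is the \emph{individual} secrecy constraint, under which a user must stay protected when the eavesdropper is handed the signals of all other users. The second is \emph{cooperative jamming}, in which a user transmits noise to protect the others. We show that two jammers can protect everyone as long as one of them is honest, and that three individual constraints cannot in general be met at once. These two facts turn out to match exactly.

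Several of our tools are borrowed. The jamming scheme masks a truth table as in \cite{fkn}, with shared keys as in \cite{bmr}, and it is combined with replicated sharing as in \cite{hm,maurer}. The use of characters follows \cite{hikr}. Joining two copies of a three-user system into a hexagon goes back to \cite{flm}. Fixing one share at each server resembles an argument of \cite{biw}. The new step is a nilpotency argument, which leads from the hexagon back to the original system.

\section{Main Results}
We obtain the following.
\begin{enumerate}
\item Perfect 2MPREs for all functionalities exist against a given family of coalitions if and only if there are no three pairwise disjoint honest sets that all miss some common user.
  \begin{itemize}
  \item For coalitions of at most $t$ out of $n\ge4$ users, the condition is $t\le\lfloor2n/3\rfloor$. Sufficiency in this case is due to \cite{aikp}; necessity is new.
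  \item A function of four bits has no perfectly private 2MPRE against three of four users, even if the decoder only needs to beat a random guess.
  \end{itemize}
\item Beyond the threshold, leakage $\varepsilon$ with error-free decoding requires at least $\frac12\log_2(1/\varepsilon)-7$ bits of channel output, however much randomness is used.
\item The threshold $\lfloor2n/3\rfloor$ is also optimal for perfect privacy in the three applications of \cite{aikp}:
  \begin{itemize}
  \item one round of oblivious transfers;
  \item one round of calls to three-user functionalities;
  \item two-round client-server protocols in which at least a third, but less than half, of the servers may be compromised.
  \end{itemize}
\end{enumerate}

\section{System Model and Problem Statement}
There are $n\ge2$ users, indexed by $[n]=\{1,\dots,n\}$. User $k$ has an input $x_k$ from a finite set and wishes to learn $f_k(x)$, where $x=(x_1,\dots,x_n)$. We call $f=(f_1,\dots,f_n)$ a \emph{functionality}. The user also has private coins $\rho_k$. The coins of different users are independent, and have arbitrary distributions on finite sets. With $U_k=(x_k,\rho_k)$, the channel broadcasts
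\begin{equation}\label{eq:ch}
Y=\sum_{i<j}g_{ij}(U_i,U_j)\in G,
\end{equation}
where $G$ is a finite abelian group. User $k$ then estimates $f_k(x)$ from $(U_k,Y)$. A \emph{code} specifies the coins, the group, the maps $g_{ij}$ and the decoders. Its \emph{error} $\delta$ is the largest probability of a wrong estimate, over all users and inputs.

In a 2MPRE, each user applies an arbitrary local map to $U_k$, and the results are fed to polynomials of degree two over a finite field. A monomial involves at most two users, so the output has the form \eqref{eq:ch}. Conversely, if $G=\F_2^\ell$, then \eqref{eq:ch} is a polynomial map of degree two in the indicators $1\{U_k=u\}$. Our achievability result uses such groups, and our converse holds for all $G$.

Two common variants are also covered. If the polynomials read a uniform coin that nobody sees, replace it by a sum of uniform coins, one from each user. If an output is delivered to one user only, let that user add a uniform pad to it and broadcast the result.

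\subsection{Secrecy Measures}
Let $d(\cdot,\cdot)$ denote the total variation distance between the laws of two random variables. A coalition $T\subseteq[n]$ follows the code but pools what it knows. Its view is $V_T(x)=(U_T,Y)$. The code is \emph{$\varepsilon$-private against $T$} if some randomized map $\mathrm{Sim}$ satisfies
\begin{equation}
d\bigl(V_T(x),\mathrm{Sim}(x_T,f_T(x))\bigr)\le\varepsilon\quad\text{for all }x .
\end{equation}
Privacy is \emph{perfect} if $\varepsilon=0$. When $x_T=x'_T$ and $f_T(x)=f_T(x')$, the triangle inequality gives
\begin{equation}\label{eq:ind}
d\bigl(V_T(x),V_T(x')\bigr)\le2\varepsilon .
\end{equation}

The choice $T=\emptyset$ corresponds to the collective constraint of \cite{ty}, where the eavesdropper sees only the channel output. The choice $T=[n]\setminus\{k\}$ corresponds to the individual constraint for user $k$. In general, privacy against $T$ is an individual constraint for the \emph{honest set} $[n]\setminus T$, viewed as a single user.

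\subsection{Preliminary Definitions}
\begin{definition}[Achievable family]
A family $\Zs$ of coalitions is \emph{achievable} if every functionality has a code with $\delta=0$ that is perfectly private against each $T\in\Zs$.
\end{definition}

\begin{definition}[Split]
A \emph{split} of $\Zs$ is a triple of nonempty, pairwise disjoint sets $H_1,H_2,H_3\subseteq[n]$ such that $[n]\setminus H_i\in\Zs$ for each $i$, and $H_1\cup H_2\cup H_3\ne[n]$.
\end{definition}

All our converses use one function. Let $x_1,x_2$ be bits, let $x_3=m_0m_1$ be a string of two bits, and put
\begin{equation}\label{eq:F}
F(x_1,x_2,m_0m_1)=m_{x_1\wedge x_2}.
\end{equation}
Given a split, one member of $H_i$ holds $x_i$, and a user outside all three sets, called the \emph{receiver}, is to learn $F$. All other inputs and outputs are constant. We denote this functionality by $f^*$.

Two inputs of $F$ are \emph{$i$-adjacent} if they differ only in $x_i$ and give the same value of $F$.

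\section{Achievability by Cooperative Jamming}
We first let two users jam for everyone. They publish a shifted truth table of the function, and each adds its own noise to every entry. The noise can be removed only at the entry that belongs to the true input.

\begin{lemma}\label{lem:jam}
Let $\varphi$ map $n$ binary strings of fixed lengths, one held by each user, to $\F_2^\ell$. For any two users $p\ne q$, there is a code of the form \eqref{eq:ch}, over a binary vector space, such that:
\begin{enumerate}
\item[(a)] $Y$ alone determines $\varphi(x)$;
\item[(b)] if $T$ omits $p$ or $q$, then $Y$ is independent of $\rho_T$, and its law depends only on $\varphi(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{app:jam}.\end{proof}

The designer does not know which users are honest. The computation is therefore divided among many pairs of jammers, so that the pairs that are entirely compromised expose only independent shares.

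\begin{theorem}\label{thm:ach}
If $\Zs$ has no split, then $\Zs$ is achievable, with $G$ a binary vector space.
\end{theorem}
\begin{proof}See Appendix \ref{app:ach}.\end{proof}

\section{Outer Bounds}
\subsection{Individual Secrecy for Three Users}
We begin with a slightly more general channel, which will also serve in Section \ref{sec:app}. In a \emph{triangle system}, three users send independent signals $U_i\sim P_i(\cdot|x_i)$ on finite alphabets, where the $x_i$ are the inputs of $F$. Given the signals, $Y_{12},Y_{23},Y_{31}\in G$ are independent, and $Y_{ij}=Y_{ji}$ is produced from $(U_i,U_j)$ by a fixed channel. The output is $Y=Y_{12}+Y_{23}+Y_{31}$.

For $\{i,j,l\}=\{1,2,3\}$, let
\begin{equation}
Z_i=(U_j,\,U_l,\,Y_{ij}+Y_{il}).
\end{equation}
This is what the eavesdropper of the individual constraint for user $i$ can compute. The \emph{leakage} of an $i$-adjacent pair $x,x'$ is $d(Z_i(x),Z_i(x'))$.

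\begin{lemma}\label{lem:tri}
There is a fixed list of twelve adjacent pairs such that, in every triangle system, their leakages $\eta_1,\dots,\eta_{12}$ satisfy
\begin{equation}\label{eq:tri}
d\bigl(Y(1,0,00),Y(1,0,11)\bigr)\le\sqrt{\frac{|G|}{2}}\;\sum_{r=1}^{12}\eta_r^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}See Appendix \ref{app:tri}.\end{proof}

The function $F$ takes different values on the two inputs in \eqref{eq:tri}. Thus, if all three individual constraints hold exactly, the output cannot distinguish two inputs that the receiver must tell apart.

The reason is as follows. Each Fourier coefficient of $Y$ is the trace of a product of three matrices. Call this product $W_0$ for the first input and $W_1$ for the second. An individual constraint allows one input to be changed inside such a product. Twelve such changes give $W_1W_0=W_0^2$ and $W_0W_1=W_1^2$. Hence $(W_1-W_0)^2=0$, and the two traces agree.

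\subsection{General Coalitions}
\begin{theorem}\label{thm:out}
Let $H_1,H_2,H_3$ be a split. A code for $f^*$ that has error $\delta$ and is $\varepsilon$-private against the three coalitions $[n]\setminus H_i$ must satisfy
\begin{equation}\label{eq:out}
1-2\delta\le11\,|G|^{1/2}\,\varepsilon^{1/4}.
\end{equation}
\end{theorem}
\begin{proof}See Appendix \ref{app:out}.\end{proof}

\begin{corollary}\label{cor:out}
For such a code, $\varepsilon=0$ forces $\delta\ge1/2$. If instead $\delta=0$, then $\varepsilon>0$ and $\log_2|G|\ge\frac12\log_2(1/\varepsilon)-7$.
\end{corollary}
\begin{proof}Rearrange \eqref{eq:out}, using $2\log_2 11<7$.\end{proof}

\subsection{The Privacy Threshold}
The two bounds meet.

\begin{theorem}\label{thm:main}
A family $\Zs$ is achievable if and only if it has no split. In particular, for $n\ge4$, every functionality has a perfect 2MPRE against all coalitions of at most $t$ users if and only if
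\begin{equation}
t\le\lfloor2n/3\rfloor .
\end{equation}
\end{theorem}
\begin{proof}
The first claim combines Theorem \ref{thm:ach} and Corollary \ref{cor:out}. The coalitions of size at most $t$ admit a split exactly when $3\max\{n-t,1\}\le n-1$. For $n\ge4$, this is equivalent to $3t\ge2n+1$.
\end{proof}

\section{Non-Interactive Protocols}\label{sec:app}
In this section, the view of a coalition consists of the inputs, coins and received messages of its members. All alphabets are finite. Privacy is defined by simulation, as before. When $t>2n/3$ and $n\ge4$, we take $f^*$ with respect to any split of the coalitions of size at most $t$.

\subsection{Oblivious Transfer and Three-User Functionalities}
Suppose that the users make one round of parallel calls to trusted devices and then decode. Each device takes inputs from at most three users and returns outputs to those users only. It may use its own independent coins. Private links and oblivious transfers are special cases.

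\begin{theorem}\label{thm:dev}
If $n\ge4$ and $t>2n/3$, no such protocol computes $f^*$ with $\delta<1/2$ and perfect privacy against $t$ users.
\end{theorem}
\begin{proof}See Appendix \ref{app:dev}.\end{proof}

Such protocols exist for all functionalities when $t\le\lfloor2n/3\rfloor$, even with oblivious transfer alone \cite{aikp}.

\subsection{Clients and Servers}
Now let the $n$ users be clients of $m$ servers. In the first round, each client sends a private message to each server. In the second, each server sends a private message to each client. The servers have independent coins, have no inputs or outputs, and do not talk to one another. A protocol is \emph{$(t,s)$-private} if it is perfectly private against every coalition of at most $t$ clients and at most $s$ servers.

\begin{theorem}\label{thm:cs}
If $n\ge4$, $t>2n/3$ and $m\le3s$, no $(t,s)$-private protocol computes $f^*$ with $\delta<1/2$.
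\end{theorem}
\begin{proof}See Appendix \ref{app:cs}.\end{proof}

For $m>2s$, all functionalities can be computed with $t=\lfloor2n/3\rfloor$ \cite{aikp}. This is therefore the exact threshold whenever $2s<m\le3s$. In particular, three servers, one of which may be compromised, cannot give perfect privacy against arbitrarily many clients.

\section{Numerical Examples}
Table \ref{tab:thr} compares the thresholds. The first case decided by Theorem \ref{thm:main} is $n=4$, $t=3$. There, Corollary \ref{cor:out} shows that error-free decoding needs at least $13$ output bits for leakage $2^{-40}$, and at least $57$ for leakage $2^{-128}$.

\begin{table}[ht]
\caption{Compromised users tolerated with perfect privacy}
\label{tab:thr}
\centering
\begin{tabular}{l|ccccccc}
$n$ & 4&5&6&7&8&9&10\\ \hline
Achievable in \cite{abt} & 1&2&2&3&3&4&4\\
Achievable in \cite{aikp} & 2&3&4&4&5&6&6\\
Trivial upper bound & 3&4&5&6&7&8&9\\
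Upper bound, Theorem \ref{thm:main} & 2&3&4&4&5&6&6
\end{tabular}
\end{table}

Families without a split may contain much larger coalitions. Let the users be the points of two disjoint projective planes of the same order, and let the honest set be any line of either plane. It then has only about $\sqrt{n/2}$ members. Two honest sets can be disjoint, so the condition of \cite{hm} fails. Among any three lines, however, two lie in the same plane and meet. Theorem \ref{thm:ach} therefore applies.

\section{Conclusion}
We have determined which coalitions a perfect quadratic encoding can tolerate. If any three honest sets that exclude the receiver can be met by two users, those users can jam for the rest. Otherwise, three individual constraints leave the receiver with no information about a four-bit function. For thresholds, the boundary is $\lfloor2n/3\rfloor$.

Our results have two limits. The outer bound does not exclude codes with small positive leakage and long outputs, and we make no claim about them. The construction for general families is a feasibility result, and its length can be exponential.

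\appendices
\section{Achievability}
\subsection{The Jamming Scheme}\label{app:jam}
Let $\mathcal X_i$ be the binary vector space containing $x_i$, and let $\mathcal X=\prod_i\mathcal X_i$. All sums are modulo two. Each jammer $h\in\{p,q\}$ draws the following independently and uniformly:
\begin{itemize}
\item a shift $\alpha^h\in\mathcal X$;
\item noise $N^h(i,w,z)\in\F_2^\ell$ for all $i\in[n]$, $w\in\mathcal X_i$ and $z\in\mathcal X$.
\end{itemize}
No other coins are used. Put $\alpha=\alpha^p+\alpha^q$ and $N=N^p+N^q$. The output $Y$ consists of
\begin{align}
z^*&=x+\alpha,\\
L(i,z)&=N(i,x_i,z),\\
S(z)&=\varphi(z+\alpha)+\sum_{i=1}^nN(i,z_i+\alpha_i,z),
\end{align}
for all $i\in[n]$ and $z\in\mathcal X$. Here $z^*$ is a sum of single-user terms. The value $L(i,z)$ is a function of $(U_i,U_p)$ plus a function of $(U_i,U_q)$, and $S(z)$ is a function of $(U_p,U_q)$. Hence $Y$ has the form \eqref{eq:ch}.

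Since $z^*+\alpha=x$, we have
\begin{equation}\label{eq:dec}
S(z^*)+\sum_iL(i,z^*)=\varphi(x),
\end{equation}
which proves (a).

For (b), one jammer lies outside $T$, so $(\alpha,N)$ is uniform and independent of $\rho_T$. Thus $Y$ is independent of $\rho_T$, and $z^*$ is uniform. Fix $z^*$, and hence $\alpha$. The values $L(i,z)$ are distinct entries of $N$, so they are independent and uniform. The entry $S(z^*)$ is then determined by \eqref{eq:dec}.

If $z\ne z^*$, some $i$ has $z_i+\alpha_i\ne x_i$. The noise $N(i,z_i+\alpha_i,z)$ then appears in $S(z)$ and nowhere else in $Y$. These entries $S(z)$ are therefore uniform, and independent of one another and of the rest. The law just described depends only on $\varphi(x)$. \hfill$\square$

\subsection{General Families}\label{app:ach}
We use the following result of \cite{ik02}. For every function $f_k$ on binary strings of a fixed length, there is a vector $P(x,s)$ of polynomials over $\F_2$, of total degree at most three, with two properties. The value $P(x,s)$ always determines $f_k(x)$, and for uniform $s$ its law depends only on $f_k(x)$.

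We build one code for each user $k$, with independent coins, and concatenate the outputs. User $k$ adds a uniform pad to the whole output of the $k$th code. A coalition without $k$ then sees an independent uniform string, and its own coins for that code are independent of the inputs. A coalition with $k$ can remove the pad. The coalition $[n]$ knows all inputs and can simulate everything. It thus suffices to make the unpadded $k$th output determine $f_k(x)$, and be private for each honest set in
\begin{equation}
\Hs=\{[n]\setminus T: T\in\Zs,\ k\in T\ne[n]\}\cup\{[n]\}.
\end{equation}

All members of $\Hs$ are nonempty, and all except $[n]$ miss $k$. Since there is no split, every triple $\tau=(H_1,H_2,H_3)\in\Hs^3$ contains two sets that intersect. Take a user in their intersection and a user in the remaining set, adding any second user if these coincide. This gives a pair $J_\tau$ that meets all three sets.

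\emph{Encoding.} User $i$ draws a uniform $s_i$ and forms $v_i=(x_i,s_i)$. User $1$ also appends a coordinate equal to $1$. Let $v=(v_1,\dots,v_n)$ and $s=\sum_is_i$. Padding monomials with the constant coordinate, we can write $P(x,s)=\Lambda(v,v,v)$ for a trilinear map $\Lambda$.

User $i$ draws shares $(v_i^H)_{H\in\Hs}$ uniformly subject to $\sum_Hv_i^H=v_i$. It also draws masks $(\mu_i^\tau)_{\tau\in\Hs^3}$ uniformly subject to $\sum_\tau\mu_i^\tau=0$. With $v^H=(v_1^H,\dots,v_n^H)$, define
\begin{equation}
\varphi_\tau=\Lambda(v^{H_1},v^{H_2},v^{H_3})+\sum_i\mu_i^\tau .
\end{equation}
Encode each $\varphi_\tau$ by Lemma \ref{lem:jam}, with jammers $J_\tau$ and fresh coins. The input of user $i$ to this instance is $(v_i^{H_1},v_i^{H_2},v_i^{H_3},\mu_i^\tau)$. The concatenated output has the form \eqref{eq:ch}.

\emph{Decoding.} By Lemma \ref{lem:jam}(a), the output determines every $\varphi_\tau$. By trilinearity, $\sum_\tau\varphi_\tau=P(x,s)$, which determines $f_k(x)$.

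\emph{Privacy.} Fix $H\in\Hs$ and let $T=[n]\setminus H$. Call $\tau$ \emph{protected} if $H$ is one of its three entries, and \emph{exposed} otherwise. The triple $(H,H,H)$ is protected.

For a protected $\tau$, the pair $J_\tau$ meets $H$. By Lemma \ref{lem:jam}(b), the view of $T$ in that instance can be generated from $\varphi_\tau$. For an exposed $\tau$, it can be generated from the inputs of the instance, by running the encoder. It remains to generate these quantities jointly with the values $s_i$, shares and masks of the users in $T$. Given $x_T$ and $f_k(x)$, proceed as follows.
\begin{enumerate}
\item Draw $s_T$ uniformly, and draw $P(x,s)$ independently from its law given $f_k(x)$. This is correct because $H\ne\emptyset$, so $s$ is uniform and independent of $s_T$.
\item Draw the shares and masks of the users in $T$ as in the code.
\item For $i\in H$, draw uniformly the shares $v_i^{H'}$ with $H'\ne H$ and the masks $\mu_i^\tau$ with $\tau$ exposed. In the code these are also uniform and independent of the preceding variables, because one share and at least one mask are omitted. This fixes the inputs of all exposed instances, and hence their values $\varphi_\tau$.
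\item Draw the protected $\varphi_\tau$ uniformly subject to $\sum_\tau\varphi_\tau=P(x,s)$, the sum being over all triples.
\end{enumerate}
To justify the last step, fix one $i\in H$. Condition on all $v_j$, shares and masks except the protected masks of user $i$. These masks are uniform subject to a fixed sum, so the same holds for the protected $\varphi_\tau$. The simulation is therefore exact. \hfill$\square$

\section{Outer Bounds}
We use three standard inequalities for square complex matrices. Let $\sigma_j(M)$ be the singular values of $M$ in decreasing order, $\lambda_j(M)$ its eigenvalues, and $\|M\|$ its Frobenius norm. Put $\nu(M)=\sum_j\sigma_j(M)^{1/2}$. Then
\begin{align}
\textstyle\sum_j|\lambda_j(M)|^{1/2}&\le\nu(M),\label{eq:weyl}\\
\nu(M+M')&\le\nu(M)+\nu(M'),\label{eq:rot}\\
\nu(M_1M_2M_3M_4)&\le\textstyle\prod_{a=1}^4\|M_a\|^{1/2}.\label{eq:horn}
\end{align}
The first is Weyl's inequality \cite[Sec.~3.3]{hj}, and the second is Rotfel'd's inequality \cite[Ch.~IV]{bhatia}. The third follows from Horn's inequality
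\[
\nu(M_1M_2M_3M_4)\le\sum_j\prod_a\sigma_j(M_a)^{1/2}
\]
\cite[Sec.~3.3]{hj} and H\"older's inequality. None of them is needed when the leakage is zero.

\subsection{Triangle Systems}\label{app:tri}
By adding symbols of probability zero, we may assume that the three signals share one alphabet. Fix a character $\chi$ of $G$. For $(i,j)\in\{(1,2),(2,3),(3,1)\}$, let
\[
\kappa_{ij}(u,u')=\E[\chi(Y_{ij})\mid U_i=u,\,U_j=u'],
\]
so that $|\kappa_{ij}|\le1$. Define the matrices
\begin{align}
A_{x_1,x_2}(u,u')&=\sqrt{P_1(u|x_1)}\,\kappa_{12}(u,u')\sqrt{P_2(u'|x_2)},\\
B_{x_2,x_3}(u,u')&=\sqrt{P_2(u|x_2)}\,\kappa_{23}(u,u')\sqrt{P_3(u'|x_3)},\\
C_{x_3,x_1}(u,u')&=\sqrt{P_3(u|x_3)}\,\kappa_{31}(u,u')\sqrt{P_1(u'|x_1)}.
\end{align}
Each has Frobenius norm at most one. By independence,
\begin{equation}\label{eq:trace}
\E\,\chi(Y(x))=\tr\bigl(A_{x_1,x_2}B_{x_2,x_3}C_{x_3,x_1}\bigr).
\end{equation}

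\emph{Step 1: an individual constraint as a substitution rule.} The $(u_1,u_3)$ entry of $A_{x_1,x_2}B_{x_2,x_3}$ is
\[
\sqrt{P_1(u_1|x_1)P_3(u_3|x_3)}\;\E_x[\chi(Y_{12}+Y_{23})\mid u_1,u_3].
\]
Let $x,x'$ be $2$-adjacent, with leakage $\eta$. Let $\theta(u_1,u_3)\in[0,1]$ be the total variation distance between the conditional laws of $Y_{12}+Y_{23}$ under $x$ and under $x'$. The pair $(U_1,U_3)$ has the same law under both inputs, so $\E\,\theta=\eta$. The two conditional expectations differ by at most $2\theta$, and $\E\,\theta^2\le\eta$. Therefore
\begin{equation}\label{eq:sub}
\|A_{x_1,x_2}B_{x_2,x_3}-A_{x_1,x_2'}B_{x_2',x_3}\|\le2\sqrt\eta .
\end{equation}
The same argument gives this bound for the change in $B_{x_2,x_3}C_{x_3,x_1}$ across a $3$-adjacent pair. It also gives it for the change in $C_{x_3,x_1}A_{x_1,x_2}$ across a $1$-adjacent pair.

\emph{Step 2: twelve substitutions.} For $b\in\{0,1\}$, let
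\begin{equation}
W_b=A_{1,0}\,B_{0,bb}\,C_{bb,1}.
\end{equation}
Consider words $w=(w_1,\dots,w_7)$ whose letters are inputs of users $1,2,3,1,2,3,1$, in this order. Put
\[
\Pi(w)=A_{w_1,w_2}B_{w_2,w_3}C_{w_3,w_4}A_{w_4,w_5}B_{w_5,w_6}C_{w_6,w_7}.
\]
An interior letter occurs in exactly two consecutive factors. Together with its two neighbors, it forms an input of $F$. If we change the letter without changing $F$ on that input, Step 1 applies to those two factors.

Fix $b$ and let $c=1-b$. Table \ref{tab:words} lists seven words. Each differs from the one above it only in the underlined letter. The second column gives the corresponding adjacent pair, in the order $(x_1,x_2,x_3)$, and the third gives their common value under \eqref{eq:F}.

\begin{table}[ht]
\caption{Six substitutions, with $c=1-b$}
\label{tab:words}
\centering
\begin{tabular}{c|c|c}
word & adjacent pair & $F$\\ \hline
$1,0,cc,1,0,bb,1$ & & \\
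$1,\underline{1},cc,1,0,bb,1$ & $(1,0,cc),\ (1,1,cc)$ & $c$\\
$1,1,\underline{bc},1,0,bb,1$ & $(1,1,cc),\ (1,1,bc)$ & $c$\\
$1,1,bc,\underline{0},0,bb,1$ & $(1,0,bc),\ (0,0,bc)$ & $b$\\
$1,1,\underline{bb},0,0,bb,1$ & $(0,1,bc),\ (0,1,bb)$ & $b$\\
$1,1,bb,\underline{1},0,bb,1$ & $(0,0,bb),\ (1,0,bb)$ & $b$\\
$1,\underline{0},bb,1,0,bb,1$ & $(1,1,bb),\ (1,0,bb)$ & $b$
\end{tabular}
\end{table}

The first word has $\Pi=W_cW_b$, and the last has $\Pi=W_bW_b$. The six pairs for $b=0$ and the six for $b=1$ form the list in the lemma. With $\Delta=W_1-W_0$, telescoping gives
\begin{equation}\label{eq:sq}
\Delta^2=\sum_{b\in\{0,1\}}(W_bW_b-W_{1-b}W_b)=\sum_{r=1}^{12}D_r ,
\end{equation}
where $D_r$ is the difference of the products for two consecutive words. Each $D_r$ is a product of five matrices. One is a difference as in \eqref{eq:sub}, with norm at most $2\sqrt{\eta_r}$, and the other four have norm at most one.

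\emph{Step 3: the trace.} If every $\eta_r$ is zero, then $\Delta^2=0$. All eigenvalues of $\Delta$ then vanish, and $\tr\Delta=0$.

In general, merge two neighboring factors of $D_r$, using $\|MM'\|\le\|M\|\,\|M'\|$. Then \eqref{eq:horn} gives $\nu(D_r)\le\sqrt2\,\eta_r^{1/4}$. The eigenvalues of $\Delta^2$ are the squares of those of $\Delta$. By \eqref{eq:weyl}, \eqref{eq:rot} and \eqref{eq:sq},
\begin{equation}\label{eq:trb}
|\tr\Delta|\le\sum_j|\lambda_j(\Delta^2)|^{1/2}\le\nu(\Delta^2)\le\sqrt2\sum_{r=1}^{12}\eta_r^{1/4}.
\end{equation}

Let $Q$ be the law of $Y(1,0,11)$ minus that of $Y(1,0,00)$. By \eqref{eq:trace}, its Fourier coefficient $\widehat Q(\chi)=\sum_yQ(y)\chi(y)$ equals $\tr\Delta$. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\tfrac12\sum_y|Q(y)|\le\tfrac12\Bigl(\sum_\chi|\widehat Q(\chi)|^2\Bigr)^{1/2}.
\]
The bound \eqref{eq:trb} holds for each of the $|G|$ characters, which proves \eqref{eq:tri}. \hfill$\square$

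\subsection{General Coalitions}\label{app:out}
Let $R$ be the set of users outside $H_1\cup H_2\cup H_3$. It contains the receiver, and its members have constant inputs. Fix their coins, $\rho_R=\omega$, and regard $H_i$ as a single user with signal $U_{H_i}$.

Each term of \eqref{eq:ch} involves at most two of these three signals. Assign it to a pair of signals that includes those it involves. This gives a triangle system with output $Y$, in which $Y_{jl}$ is a function of $\omega$, $U_{H_j}$ and $U_{H_l}$. Let $\eta_r(\omega)$ be its leakages.

The coalition $[n]\setminus H_i$ sees $\rho_R$, $U_{H_j}$, $U_{H_l}$ and $Y$. It can subtract $Y_{jl}$ from $Y$, and so it can compute $(\rho_R,Z_i)$. Its inputs and outputs agree on any $i$-adjacent pair, and the law of $\rho_R$ does not depend on $x$. Hence \eqref{eq:ind} gives $\E\,\eta_r(\rho_R)\le2\varepsilon$ for every $r$.

The receiver decodes from $(\rho_R,Y)$, and $F(1,0,00)\ne F(1,0,11)$. The laws of $(\rho_R,Y)$ under these two inputs are therefore at distance at least $1-2\delta$. Averaging \eqref{eq:tri} over $\omega$ and applying Jensen's inequality, we get
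\[
1-2\delta\le12\sqrt{|G|/2}\,(2\varepsilon)^{1/4}\le11\,|G|^{1/2}\varepsilon^{1/4}.
\]
\hfill$\square$

\section{Non-Interactive Protocols}
We keep the notation $R$, $\omega$ and $U_{H_i}$ of Appendix \ref{app:out}. In both proofs, the messages reaching the receiver are divided into three collections. We label each collection by an element of its own finite abelian group, and take $G$ to be the product of the three groups. The sum $Y$ then determines each of $Y_{12}$, $Y_{23}$ and $Y_{31}$.

\subsection{Three-User Functionalities}\label{app:dev}
Fix $\rho_R=\omega$. A device that answers the receiver has at most two other participants, so it involves at most two of the sets $H_i$. Assign its answer to a collection $Y_{ij}$ such that $H_i\cup H_j\cup R$ contains its participants. The devices have independent coins, so this is a triangle system.

The coalition $[n]\setminus H_i$ includes the receiver, and can compute $(\rho_R,Z_i)$. By perfect privacy, all leakages vanish for every $\omega$ of positive probability. By Lemma \ref{lem:tri}, the view of the receiver has the same law on $(1,0,00)$ and $(1,0,11)$. Hence $\delta\ge1/2$. \hfill$\square$

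\subsection{Clients and Servers}\label{app:cs}
Divide the servers into groups $\Sigma_1,\Sigma_2,\Sigma_3$, each of size at most $s$. Let $M_i$ be the messages sent from $H_i$ to $\Sigma_i$; they are a function of $U_{H_i}$. By privacy against $\Sigma_i$ alone, the law of $M_i$ does not depend on $x_i$. Consider an event
\[
\mathcal E=\{\rho_R=\omega,\ M_1=\mu_1,\ M_2=\mu_2,\ M_3=\mu_3\}
\]
of positive probability. By independence, its probability is the same for all inputs.

Conditioned on $\mathcal E$, the signals $U_{H_i}$ are still independent. The law $P_i(\cdot|x_i)$ of $U_{H_i}$ is its original law conditioned on $M_i=\mu_i$. The servers in $\Sigma_i$ now receive fixed messages from $H_i$ and from $R$. Their replies to the receiver therefore depend only on $U_{H_j}$, $U_{H_l}$ and their own coins. Calling these replies $Y_{jl}$, we obtain a triangle system.

Consider the coalition formed by $\Sigma_i$ and the clients in $[n]\setminus H_i$. Its view determines $Z_i$. It also determines whether $\mathcal E$ occurs: the servers in $\Sigma_i$ receive $M_i$, and the clients know $\rho_R$, $M_j$ and $M_l$. This view has the same law on any two $i$-adjacent inputs, and the equality survives conditioning on $\mathcal E$. All leakages of the triangle system are thus zero.

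By Lemma \ref{lem:tri}, the replies to the receiver have the same conditional law on $(1,0,00)$ and $(1,0,11)$. Averaging over the events $\mathcal E$ shows that the whole view of the receiver has the same law on both inputs. Hence $\delta\ge1/2$. \hfill$\square$

\end{document}
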